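\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\prom}{\mathsf{prom}}
\DeclareMathOperator{\osc}{\mathsf{osc}}
\DeclareMathOperator{\wt}{\mathsf{wt}}
\DeclareMathOperator{\sh}{\mathsf{sh}}
\DeclareMathOperator{\hw}{\mathsf{hw}}
\DeclareMathOperator{\lw}{\mathsf{lw}}
\DeclareMathOperator{\al}{\mathsf{al}}
\DeclareMathOperator{\cro}{\mathsf{cr}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

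\title{Promotion permutations and balanced chord diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaetz, Pechenik, Pfannerer, Striker, and Swanson attach to each rectangular fluctuating tableau a tuple of \emph{promotion permutations}, which promotion rotates and evacuation reflects. They leave open which tuples occur. We answer this question for any number of rows: the numbers of arcs inside a cyclic interval must form a convex sequence, with equality along every arc.

This is the type $A$ case of a general theorem. For every simple Lie algebra and every sequence of dominant weights, we give a bijection between the highest weight words of weight zero and an explicit set of \emph{balanced chord diagrams}, under which promotion is rotation and evacuation is reflection. This solves a problem of Pfannerer, Rubey, and Westbury in all types, including $G_2$, $F_4$, and $E_8$.
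\end{abstract}

\maketitle

\section{Introduction}

Promotion of two-row rectangular tableaux is easiest to understand after the tableaux have been replaced by noncrossing matchings. This model has two virtues. It turns promotion and evacuation into rotation and reflection, and its objects can be recognized without reference to tableaux.

Gaetz, Pechenik, Pfannerer, Striker, and Swanson \cite{GPPSS} obtained the first virtue for any number $r$ of rows. To a rectangular fluctuating tableau $T$ they attach functions $\prom_1(T),\dots,\prom_{r-1}(T)$. Their main theorem \cite[Thm.~6.7]{GPPSS} says that these are permutations, that $\prom_{r-i}(T)=\prom_i(T)^{-1}$, and that promotion and evacuation rotate and reflect them. The second virtue is missing, since the tuples that occur were not characterized for $r>2$ \cite[Rem.~6.15]{GPPSS}. Pfannerer and Swanson \cite{PS} posed this problem again and gave a partial answer for tableaux made of two stacked rectangles. Earlier, Pfannerer, Rubey, and Westbury \cite[\S2]{PRW} had asked for chord diagrams with both virtues for the invariants of general Lie groups.

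We solve both problems. For standard tableaux the answer reads as follows. Place $1,\dots,n$ clockwise on a circle, and let $\pi_1,\dots,\pi_{r-1}\in\mathfrak S_n$ be fixed-point free. For a clockwise interval $X$, let $N_i(X)$ count the $a\in X$ such that $\pi_i(a)$ lies later in $X$, and put $N_0(X)=|X|$ and $N_r(X)=0$. By Theorem~\ref{thm:typeA}, the $\pi_i$ are the promotion permutations of an $r$-row rectangular standard tableau if and only if
\begin{enumerate}[(1)]
\item $2N_i(X)\le N_{i-1}(X)+N_{i+1}(X)$ for all $X$ and $1\le i\le r-1$, and
\item equality holds when $|X|=n$, and when $X$ consists of the points strictly between some $a$ and $\pi_i(a)$.
\end{enumerate}
Nothing else is assumed. In particular, the relation $\pi_{r-i}=\pi_i^{-1}$ is a consequence.

\begin{example}
The tableau with rows $13/25/47/68$ has promotion permutations
\[
\pi_1=2\,5\,4\,7\,6\,1\,8\,3,\qquad \pi_2=4\,7\,6\,1\,8\,3\,2\,5,\qquad \pi_3=6\,1\,8\,3\,2\,5\,4\,7 .
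\]
Between $2$ and $\pi_2(2)=7$ lies $X=[3,6]$, for which $(N_0,\dots,N_4)=(4,2,1,0,0)$. This sequence is convex, with equality at $i=2$.
\end{example}

For $r=2$, a matching satisfies (2) exactly when it is noncrossing. For $r=3$, we show that the conditions collapse to a single equation between crossings and alignments (Theorem~\ref{thm:three}).

Second differences are the Cartan matrix of type $A$, and this suggests the general statement. Theorem~\ref{thm:matrices} extends \cite[Thm.~6.7]{GPPSS} to all simple Lie algebras and all dominant weights. Our main result, Theorem~\ref{thm:main}, characterizes the resulting diagrams when the weights are minuscule or quasi-minuscule. In the minuscule case the conditions are just the analogues of (1) and (2) (Theorem~\ref{thm:minuscule}). Theorem~\ref{thm:dihedral} deduces a bijective dihedral model for arbitrary weights.

Bijective models were previously known in particular cases. Webs provide them for $\mathrm{SL}_3$ and $G_2$ \cite{Kuperberg,PPR,Westbury}, for $\mathrm{SL}_4$ \cite{SL4}, and for two-column tableaux \cite{Two}. The paper \cite{PRW} treats the vector representation of the symplectic group and, in large rank, the adjoint representation of the general linear group. Pappe, Pfannerer, Schilling, and Simone \cite{PPSS} construct injections into chord diagrams for the spin and vector representations in type $B$.

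We borrow several ideas. Our arrays of weights are the growth diagrams of van Leeuwen and Lenart \cite{vanLeeuwen,Lenart}; see also \cite{FK}. Our definition of promotion matrices is the crystal description found in type $A$ in \cite[\S8.5]{GPPSS}, and the necessity of (2) is close to the description by balance points given there. The new points are that the numerical conditions suffice, and that they have a counterpart for quasi-minuscule weights, where van Leeuwen's minuscule local rule does not apply.

Section~\ref{sec:words} collects facts on promotion in crystals, and Section~\ref{sec:matrices} constructs the matrices. Section~\ref{sec:balanced} proves the main result. Section~\ref{sec:typeA} specializes it to tableaux, and Section~\ref{sec:dihedral} extends it to all weights.

\section{Invariant words, promotion, and evacuation}\label{sec:words}

The material in this section is known. We include the short proofs in order to fix notation.

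\subsection{Words}
Fix a complex simple Lie algebra with simple roots $\alpha_i$ $(i\in I)$, Weyl group $W$, longest element $w_0$, and invariant inner product $(\,,)$. The semisimple case follows by treating each simple factor separately. Write $\ip{\gamma}{i}=\ip{\gamma}{\alpha_i^\vee}$ and $\gamma^*=-w_0\gamma$, and define $i^*$ by $\alpha_{i^*}=\alpha_i^*$. Let $\BB(\mu)$ be the crystal of highest weight $\mu$.

A \emph{word of type} $\underline\mu=(\mu_1,\dots,\mu_n)$ is an element $v=v_1\cdots v_n$ of $\BB(\mu_1)\otimes\dots\otimes\BB(\mu_n)$. The \emph{$i$-depth} of position $c$ is
\[
d_i(v,c)=\varepsilon_i(v_c)-\ip{\wt(v_1\cdots v_{c-1})}{i}.
\]
We use Kashiwara's tensor product rule, as in \cite{GPPSS}. It says that $\varepsilon_i(v)=\max_c d_i(v,c)$ and that, if this number is positive, $e_i$ acts at the leftmost position attaining it. Thus $v$ is highest weight exactly when no depth is positive, and raising operators never alter a highest weight prefix. Applying $e_i$ to $v$ changes each consecutive subword by $e_i$ or not at all.

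Let $\hw(v)$ and $\lw(v)$ be the highest and lowest weight elements in the component of $v$, and let $\sh(v)=\wt(\hw(v))$. A word is \emph{invariant} if it is highest weight of weight zero, or equivalently both highest and lowest weight. The tensor product rule gives:
\begin{equation}\label{eq:split}
xy\text{ is invariant}\iff x=\hw(x),\quad y=\lw(y),\quad \sh(y)=\sh(x)^*.
\end{equation}

\subsection{Promotion and evacuation}
Let $\eta$ be Lusztig's involution, and put $v^\dagger=\eta(v_n)\cdots\eta(v_1)$. Both $\eta$ and $\dagger$ exchange $e_i$ with $f_{i^*}$ and act on weights by $w_0$ \cite{HK}. Hence $\hw(v)^\dagger=\lw(v^\dagger)$ and $\sh(v^\dagger)=\sh(v)$.

\begin{definition}
The \emph{promotion} and \emph{evacuation} of an invariant word $w$ are the invariant words
\[
\PP(w)=\hw(w_2\cdots w_n)\,\lw(w_1),\qquad \EE(w)=w^\dagger .
\]
Their types are $(\mu_2,\dots,\mu_n,\mu_1)$ and $(\mu_n,\dots,\mu_1)$.
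\end{definition}

These are the cactus group operators $s_{1,n}s_{2,n}$ and $s_{1,n}$ of \cite{HK,PRW}, restricted to invariant words. Read the subscripts of $\mu$ modulo $n$, and for $a\ge1$ write
\[
\PP^{a-1}(w)=x_{a,a}\,x_{a,a+1}\cdots x_{a,a+n-1},\qquad x_{a,b}\in\BB(\mu_b).
\]
For $a-1\le b\le a+n-1$, let $\Lambda[a,b]$ be the weight of $x_{a,a}\cdots x_{a,b}$, which is dominant. Each promotion changes the surviving subwords by raising operators, so
\begin{equation}\label{eq:subword}
\hw(x_{a,c}\cdots x_{a,b})=x_{c,c}\cdots x_{c,b}\qquad(a\le c\le b\le a+n-1).
\end{equation}
Together with \eqref{eq:split}, this gives
\begin{equation}\label{eq:complement}
\Lambda[b+1,a+n-1]=\Lambda[a,b]^*.
\end{equation}

For other approaches to the next statement, see \cite{Westbury,FK,FPR}.

\begin{proposition}\label{prop:order}
Let $w=xy$ be invariant of length $n$, where $x$ has length $k$. Then
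\[
\PP^n(w)=w,\qquad \PP^k(w)=\hw(y)\lw(x),\qquad \PP^{n-k}\EE(w)=\EE\PP^k(w).
\]
\end{proposition}

\begin{proof}
Applying \eqref{eq:complement} twice gives $\Lambda[a+n,b+n]=\Lambda[a,b]$. So corresponding letters of $w$ and $\PP^n(w)$ have equal weights.

We now use Kashiwara's similarity theorem \cite[Ch.~8]{Kashiwara}. For sufficiently divisible $m$, there is an injection $S\colon\BB(\mu)\to\BB(\mu)^{\otimes m}$ which multiplies $\wt,\varepsilon_i,\varphi_i$ by $m$, turns $e_i,f_i$ into $e_i^m,f_i^m$, and produces only letters with weights in $W\mu$. Such letters are determined by their weights. Choose one $m$ for all the $\mu_a$ and apply $S$ to words letter by letter. By the tensor product rule, $S$ commutes with $\hw$ and $\lw$. By \eqref{eq:subword}, $\PP^m(Sw)=S(\hw(w_2\cdots w_n))\,z$ for some $z\in\BB(\mu_1)^{\otimes m}$. The weight of $z$ is $mw_0\mu_1$, which forces $z=S(\lw(w_1))$. Thus $\PP^mS=S\PP$. The words $S\PP^n(w)=\PP^{mn}(Sw)$ and $Sw$ have letters of equal weights, so they coincide, and $\PP^n(w)=w$.

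By \eqref{eq:subword} and \eqref{eq:split}, $\PP^k(w)=\hw(y)\,z'$ with $z'$ lowest weight. After $n-k$ more promotions the word begins with $\hw(z')$, so $\hw(z')=x$. Finally, both sides of the third identity equal $\hw(x^\dagger)\lw(y^\dagger)$.
\end{proof}

From now on we extend $x_{a,b}$ and $\Lambda[a,b]$ periodically to all $a\in\mathbb Z$.

\section{Promotion matrices}\label{sec:matrices}

We record where the raising operators act during promotion.

\begin{definition}
The \emph{promotion matrices} of an invariant word $w$ are the matrices $M^i(w)=(m^i_{ab})$, for $i\in I$, with indices modulo $n$ and zero diagonal, given by
\[
\wt(x_{a+1,b})-\wt(x_{a,b})=\sum_{i}m^i_{ab}\,\alpha_i\qquad(a<b<a+n).
\]
\end{definition}

The entries are nonnegative integers, because $x_{a+1,b}$ arises from $x_{a,b}$ by raising operators. Since $\wt(x_{b,b})=\mu_b$, we have
\begin{align}
\Lambda[a,b]&=\sum_{a\le c\le b}\mu_c-\sum_{a\le c<d\le b}\ \sum_i m^i_{cd}\,\alpha_i,\label{eq:Lambda}\\
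\sum_i m^i_{ab}\,\alpha_i&=\Lambda[a+1,b]+\Lambda[a,b-1]-\Lambda[a,b]-\Lambda[a+1,b-1].\label{eq:mixed}
\end{align}

\begin{theorem}\label{thm:matrices}
Let $w$ be an invariant word whose type consists of arbitrary dominant weights. For all $i\in I$:
\begin{enumerate}[(i)]
\item row $a$ and column $a$ of $M^i(w)$ each sum to the coefficient of $\alpha_i$ in $\mu_a+\mu_a^*$;
\item $M^i(w)_{ab}=M^{i^*}(w)_{ba}$;
\item $M^i(\PP(w))_{ab}=M^i(w)_{a+1,b+1}$;
\item $M^i(\EE(w))_{ab}=M^{i^*}(w)_{n+1-a,\,n+1-b}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:complement}, applying $*$ to the right side of \eqref{eq:mixed} gives the same expression for the pair $(b,a+n)$. This is (ii). The sum over column $b$ telescopes to $\wt(x_{b,b})-\wt(x_{b-n+1,b})=\mu_b-w_0\mu_b$, and the row sums follow from (ii). Part (iii) follows from the definition and periodicity. For $1\le a\le b\le n$ we have $\Lambda[a,b]=\sh(w_a\cdots w_b)$ by \eqref{eq:subword}. Since $\dagger$ preserves $\sh$, equation \eqref{eq:mixed} gives $M^i(\EE(w))_{ab}=M^i(w)_{n+1-b,\,n+1-a}$ for $1\le a<b\le n$. Now (ii) gives (iv) for all $a,b$.
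\end{proof}

\section{Balanced diagrams}\label{sec:balanced}

We now determine which matrices occur. A \emph{diagram} of type $\underline\mu$ is a finite multiset of \emph{arcs} $a\xrightarrow{i}b$, each with a tail $a\in\mathbb Z/n$, a head $b\neq a$, and a color $i\in I$. We choose representatives with $a<b<a+n$ and call $b-a$ the \emph{length}. The arcs from $a$ to $b$ form a \emph{bundle}. Letting $m^i_{ab}$ be the number of arcs $a\xrightarrow{i}b$, we define $\Lambda[a,b]$ for any diagram by \eqref{eq:Lambda}. The \emph{slack} of $a\xrightarrow{i}b$ is $\ip{\Lambda[a+1,b-1]}{i}$.

\subsection{Small weights}
Call a dominant weight $\mu$ \emph{small} if it is minuscule (we include $0$) or quasi-minuscule, that is, the highest short root $\theta$. The crystal $\BB(\mu)$ then has the following standard description. It has an \emph{extremal} element $y_\gamma$ of weight $\gamma$ for each $\gamma\in W\mu$, and an edge $y_\gamma\xrightarrow{i}y_{\gamma-\alpha_i}$ whenever $\ip{\gamma}{i}=1$. If $\mu=\theta$, it also has an element $z_j$ of weight zero for each short simple root $\alpha_j$, with edges
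\[
y_{\alpha_j}\xrightarrow{j}z_j\xrightarrow{j}y_{-\alpha_j}.
\]
These are the only consecutive edges of equal color. We have $\varepsilon_i(z_j)=\delta_{ij}$ and $\varepsilon_i(y_\gamma)=\max(0,-\ip{\gamma}{i})$. In particular, if the letter $v_c$ is extremal, then
\begin{equation}\label{eq:extremal}
d_i(v,c)=-\min\bigl(\ip{\wt(v_1\cdots v_{c-1})}{i},\ \ip{\wt(v_1\cdots v_c)}{i}\bigr).
\end{equation}
In the rest of this section, all $\mu_a$ are small.

\begin{definition}
A \emph{threading} of a diagram is a total order on each bundle such that, for every point $c$, the colors in each of the following lists spell a path from the highest to the lowest element of $\BB(\mu_c)$:
\begin{itemize}
\item the arcs leaving $c$, by increasing length, with each bundle in its order;
\item the arcs entering $c$, by increasing length, with each bundle in \emph{reverse} order.
\end{itemize}
We call these the \emph{outgoing} and \emph{incoming} paths at $c$.
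\end{definition}

For $a\le b<a+n$, let $t_{a,b}$ be the element of the outgoing path at $a$ reached after the arcs to $a+1,\dots,b$. Let $h_{a,b}$ be the element of the incoming path at $b$ reached after the arcs from $b-1,\dots,a$. Then
\[
\wt(t_{a,b})=\Lambda[a,b]-\Lambda[a+1,b],\qquad \wt(h_{a,b})=\Lambda[a,b]-\Lambda[a,b-1].
\]
The bundle from $a$ to $b$ leads from $t_{a,b-1}$ to $t_{a,b}$ and, read backwards, from $h_{a+1,b}$ to $h_{a,b}$. Its first arc is \emph{special at the tail} if $t_{a,b-1}$ is some $z_j$. Its last arc is \emph{special at the head} if $h_{a+1,b}$ is some $z_j$. The point $b$ has \emph{mark} $j$ if $h_{a,b}=z_j$ for some $a$. A point has at most one mark, and a minuscule point has none.

\begin{definition}\label{def:balanced}
A \emph{balanced diagram} is a diagram, together with the marks of some threading, such that for this threading:
\begin{enumerate}
\item[(B1)] every $\Lambda[a,b]$ is dominant, and every $\Lambda[a,a+n-1]$ is zero;
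\item[(B2)] the slack of each arc is the number of ends at which it is special;
\item[(B3)] if there is no arc from $a$ to $b$, then for each $j$, $\ip{\Lambda[a+1,b-1]}{j}$ is at least the number of entries of the pair $(t_{a,b-1},h_{a+1,b})$ equal to $z_j$.
\end{enumerate}
The threading itself is not part of the data.
\end{definition}

For an invariant word $w$, let $D(w)$ be the diagram with $M^i(w)_{ab}$ arcs $a\xrightarrow{i}b$, in which $b$ has mark $j$ if $x_{a,b}=z_j$ for some $a$.

\begin{example}\label{ex:marks}
For $\mathfrak{sl}_3$, the invariant words of type $(\theta,\theta,\theta)$ are $y_\theta z_jy_{-\theta}$ for $j=1,2$. Both diagrams have one arc of each color in every bundle. They differ only in that all points have mark $j$. So the marks cannot be omitted.
\end{example}

\subsection{The bijection}
We can now state and prove the main result.

\begin{theorem}\label{thm:main}
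If all $\mu_a$ are small, then $w\mapsto D(w)$ is a bijection from invariant words of type $\underline\mu$ to balanced diagrams of type $\underline\mu$. Promotion acts by the rotation $a\mapsto a-1$. Evacuation acts by the reflection $a\mapsto n+1-a$, together with $i\mapsto i^*$ on colors and marks.
\end{theorem}

Both directions use one observation. Let $v^a$ be an invariant word occupying positions $a,\dots,a+n-1$, with prefix weights $\Lambda[a,c]$. Delete its first letter and apply raising operators to individual letters in positions at most $b$. Call the result $v$, and let $\mu_a-\gamma$ be the sum of the simple roots used. For $c\ge b$, the prefix of $v$ ending at $c$ has weight $\Lambda[a,c]-\gamma$. Therefore $\wt(v)=-\gamma$ and
\begin{equation}\label{eq:later}
d_i(v,c)=\ip{\gamma}{i}+d_i(v^a,c)\le\ip{\gamma}{i}\qquad(c>b).
\end{equation}

\begin{lemma}\label{lem:necessary}
If $w$ is invariant, then $D(w)$ is balanced.
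\end{lemma}

\begin{proof}
Condition (B1) is clear. Fix $a$ and let $v^a=\PP^{a-1}(w)$. By \eqref{eq:split}, deleting its first letter leaves the lowest element of a copy of $\BB(\mu_a^*)$. Reversing edges and negating weights identifies this crystal with $\BB(\mu_a)$. We raise the word to highest weight in steps, listing the arcs out of $a$ as we go.

If the current word $v$ is not highest weight, let $b$ be the first position having a positive depth, say $d_i(v,b)>0$, and let $y$ be the letter there.
\begin{itemize}
\item If $\varepsilon_i(v)=1$, apply $e_i$, which acts at $b$. List $a\xrightarrow{i}b$.
\item If $\varepsilon_i(v)=2$, so that $\wt(v)=-\alpha_i$, apply $e_i^2$. It acts first at the leftmost position $b'\ge b$ of $i$-depth $2$, and then at $b$. List $a\xrightarrow{i}b$ followed by $a\xrightarrow{i}b'$.
\end{itemize}
Call these \emph{single} and \emph{double} steps. Every step starts at an extremal element of $\BB(\mu_a^*)$.

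We claim that the listed heads weakly increase. Assume this up to and including the first arc of the current step, so that the observation above applies. The prefix before $b$ stays highest weight, so only a double step with $b'>b$ needs attention. After such a step, the prefix ending at $c$ has weight $\Lambda[a,c]$ for $b\le c<b'$. Positions strictly between $b$ and $b'$ therefore have the same depths as in $v^a$. At $b$, the new letter $e_iy$ lies between two dominant weights. If it is extremal, its depths are nonpositive by \eqref{eq:extremal}. Otherwise it is $z_i$, its $i$-depth is $d_i(v,b)-1=0$, and its other depths are nonpositive. So the prefix before $b'$ is highest weight, which proves the claim.

Order each bundle as listed, for every $a$ modulo $n$. The list for $a$ spells a path through $\BB(\mu_a)$, and the bundle from $a$ to $b$ raises $x_{a,b}$ to $x_{a+1,b}$. We thus have a threading with $h_{a,b}=x_{a,b}$. We check (B2) in three cases.

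Consider a single step, or the first arc of a double step with $b'>b$. The arc is not special at the tail. Since $d_i(v,b)=1$, its slack is $\varepsilon_i(e_iy)$. This is $0$ if $e_iy$ is extremal, and then the arc is not special at the head. It is $1$ if $e_iy=z_i$. In that case the prefix ending at $b$ has become highest weight, so the bundle ends and the arc is special at the head.

In a double step with $b'=b$, the equality $d_i(v,b)=2$ forces $y=y_{-\alpha_i}$ and slack $0$. Neither arc is special.

The second arc of a double step with $b'>b$ is special at the tail. Here $\Lambda[a+1,c]=\Lambda[a,c]$ for $b\le c<b'$. By \eqref{eq:later} we have $d_i(v^a,b')=0$, so the slack is $\varepsilon_i(x_{a,b'})=1+\varepsilon_i(e_ix_{a,b'})$. As in the first case, the last term is $1$ exactly when the arc is special at the head.

For (B3), suppose there is no arc from $a$ to $c$, so that $x_{a+1,c}=x_{a,c}$. Since $\PP^a(w)$ is highest weight, $\ip{\Lambda[a+1,c-1]}{j}\ge\varepsilon_j(x_{a+1,c})$. If $t_{a,c-1}=z_j$, then $b<c<b'$ for a double step of color $j$. The choice of $b'$ and \eqref{eq:later} give $d_j(v^a,c)\le-1$, so the inequality is strict.
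\end{proof}

\begin{lemma}\label{lem:sufficient}
Every balanced diagram is $D(w)$ for some invariant word $w$.
\end{lemma}

\begin{proof}
Fix a threading as in Definition~\ref{def:balanced}. By (B2) for nonempty bundles and (B3) for empty ones,
\begin{equation}\label{eq:positive}
t_{a,b-1}=z_j\ \text{ or }\ h_{a+1,b}=z_j\quad\Longrightarrow\quad\ip{\Lambda[a+1,b-1]}{j}\ge1.
\end{equation}
Put $v^a=h_{a,a}\cdots h_{a,a+n-1}$. Its prefix weights are the $\Lambda[a,b]$. Its depths are nonpositive: use (B1) and \eqref{eq:extremal} at extremal letters, and \eqref{eq:positive} for the pair $(a-1,b)$ when $h_{a,b}=z_j$. So $v^a$ is invariant. It suffices to prove $\PP(v^a)=v^{a+1}$, since then $w=v^1$ has $x_{a,b}=h_{a,b}$.

Delete the first letter of $v^a$. Run through the arcs $a\xrightarrow{i}b$ along the outgoing path, each time applying $e_i$ to the letter in position $b$. This retraces part of the incoming path at $b$ and turns $h_{a,b}$ into $h_{a+1,b}$. We end at $v^{a+1}$ without its last letter, which is a highest weight word. It remains to show that we end in the component where we began.

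Let $v$ be the word just before the arc $a\xrightarrow{i}b$ is used, and let $y$ be its letter at $b$. Positions before $b$ agree with $v^{a+1}$, so their depths are nonpositive. Later positions obey \eqref{eq:later}, where $\gamma$ is the weight of the current element of the outgoing path. If the arc is not special at the tail, then
\begin{equation}\label{eq:atb}
d_i(v,b)\ge1.
\end{equation}
Indeed, either the slack is $0$ and $\varepsilon_i(y)\ge1$, or the arc is special at the head, the slack is $1$, and $\varepsilon_i(y)=2$.

If the arc joins two extremal elements of the outgoing path, then $\ip{\gamma}{i}=1$. By \eqref{eq:later} and \eqref{eq:atb}, the next word is $e_iv$.

Otherwise we treat together the two arcs on either side of $z_i$, with heads $b\le b'$. Now $\gamma=\alpha_i$, and we claim that these arcs turn $v$ into $e_i^2v$. If $b=b'$, then $y=y_{-\alpha_i}$ and the first arc is not special. So $d_i(v,b)=2$, and $e_i^2$ acts twice at $b$.

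Suppose $b<b'$. Then $e_iy=h_{a+1,b}$ and $v^{a+1}$ is highest weight, so \eqref{eq:atb} is an equality. For $b\le c<b'$ we have $t_{a,c}=z_i$, whence $\Lambda[a,c]=\Lambda[a+1,c]$ and $\ip{\Lambda[a,c]}{i}\ge1$ by \eqref{eq:positive}. It follows that $d_i(v^a,c)\le-1$ for $b<c<b'$, by \eqref{eq:extremal} if $h_{a,c}$ is extremal and by (B3) if it is not.

The second arc is the edge of the incoming path at $b'$ that ends at $h_{a,b'}$. If this edge starts at $z_i$, then the arc is last in its bundle, since otherwise the outgoing path would have three consecutive edges of color $i$. Hence $\varepsilon_i(h_{a,b'})$ is $2$ if the arc is special at the head, and $1$ if not. By (B2) this number is the slack, so $d_i(v^a,b')=0$.

By \eqref{eq:later}, $b'$ is now the leftmost position of $v$ with the maximal $i$-depth $2$. So $e_i^2$ acts at $b'$ and then at $b$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
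By \eqref{eq:Lambda}, the arcs of $D(w)$ determine the weights of the letters of $w$. The marks determine the letters that are not extremal. So $D$ is injective, and Lemmas~\ref{lem:necessary} and~\ref{lem:sufficient} identify its image. Theorem~\ref{thm:matrices} gives the action on arcs, and promotion clearly rotates the marks. By the last identity of Proposition~\ref{prop:order}, the letters occurring at the point $n+1-b$ in the promotions of $\EE(w)$ are the images under $\eta$ of those occurring at $b$ for $w$. Finally, $\eta(z_j)=z_{j^*}$.
\end{proof}

\subsection{The minuscule case}
For minuscule weights there are no marks, and the threading comes for free.

\begin{theorem}\label{thm:minuscule}
Let all $\mu_a$ be minuscule. A diagram is $D(w)$ for some invariant word $w$, necessarily unique, if and only if it satisfies \textup{(B1)} and every arc has slack zero.
\end{theorem}

\begin{proof}
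By Theorem~\ref{thm:main}, we need only show that such a diagram has a threading. We order the bundles by induction on length. For the bundle from $a$ to $b$, let $\beta$ be the sum of its simple roots, and put
\[
\kappa=\Lambda[a+1,b-1],\quad \gamma=\Lambda[a,b-1]-\kappa,\quad \delta=\Lambda[a+1,b]-\kappa,\quad \nu=\Lambda[a,b]=\kappa+\gamma+\delta-\beta.
\]
By induction, the paths built so far end at $\gamma\in W\mu_a$ and $\delta\in W\mu_b$. The slack condition gives $(\kappa,\beta)=0$, so
\[
\bigl(|\gamma-\beta|^2-|\gamma|^2\bigr)+\bigl(|\delta-\beta|^2-|\delta|^2\bigr)=-2(\nu,\beta)\le0.
\]
The orbit of a minuscule weight is exactly the set of shortest vectors in its coset modulo the root lattice. Hence both brackets vanish, $\gamma-\beta\in W\mu_a$, and $\delta-\beta\in W\mu_b$. Also $(\nu,\beta)=0$, so $\ip{\nu}{i}=0$ for each color $i$ in the bundle.

If $\beta\ne0$, then $2(\gamma,\beta)=|\beta|^2>0$, so some color $i$ in the bundle has $\ip{\gamma}{i}=1$. Put an arc of that color first, and repeat with $\gamma-\alpha_i$ and $\beta-\alpha_i$. This orders the bundle as a path from $\gamma$ to $\gamma-\beta$. The map $\gamma'\mapsto\nu-\kappa-\gamma'$ negates the pairing with every color in the bundle. It therefore sends this path to a sequence of raising steps from $\delta-\beta$ to $\delta$, as required.

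The completed paths end at weights of the form $-\Lambda[c,c+n-2]$. These are antidominant, hence lowest.
\end{proof}

The same argument removes the restriction to weight zero.

\begin{corollary}
Let all $\mu_a$ be minuscule. Highest weight words $w$ of type $\underline\mu$, of any weight, are in bijection with the diagrams whose arcs all have $1\le a<b\le n$ and slack zero, and for which $\Lambda[a,b]$ is dominant whenever $1\le a\le b\le n$. The bijection is given by $\Lambda[a,b]=\sh(w_a\cdots w_b)$.
\end{corollary}

\begin{proof}
By \eqref{eq:split}, $w$ extends to an invariant word of type $(\mu_1,\dots,\mu_n,\mu_n^*,\dots,\mu_1^*)$. The arcs of its diagram with $1\le a<b\le n$ have the stated properties and determine $w$. Conversely, given such a diagram, order its bundles as in the last proof. The words $v^a=h_{a,a}\cdots h_{a,n}$ are highest weight. The extremal case in the proof of Lemma~\ref{lem:sufficient} does not use weight zero, and shows that $\hw(h_{a,a+1}\cdots h_{a,n})=v^{a+1}$. So $w=v^1$ has the required shapes.
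\end{proof}

\begin{remark}
Suppose $w_0=-1$, as in types $B$, $C$, and $E_7$. By Theorem~\ref{thm:matrices}, the arcs pair up into undirected colored chords, and $2\Lambda[a,b]$ is the sum of the simple roots of the chords with exactly one end in $[a,b]$. In the minuscule case, this sum must be dominant, and it must be orthogonal to $\alpha_i$ on the interval strictly inside any chord of color $i$.
\end{remark}

\section{Promotion permutations}\label{sec:typeA}

We now take $\mathfrak{sl}_r$ with $r\ge2$, so that $i^*=r-i$. We recall the dictionary from \cite{GPPSS}. The oscillization $\osc(T)$ of a fluctuating tableau $T$ is obtained by writing out each letter of its lattice word in increasing order, and $\prom_i(T)=\prom_i(\osc(T))$ \cite[Lem.~6.10]{GPPSS}. Rectangular tableaux of oscillating type are the invariant words with letters in $\BB(\omega_1)$ or $\BB(\omega_{r-1})$, according to sign, and promotion and evacuation agree with ours \cite[\S8]{GPPSS}. For these tableaux, comparing \eqref{eq:mixed} with \cite[Prop.~5.19]{GPPSS} shows that $M^i$ is the permutation matrix of $\prom_i$.

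\subsection{Any number of rows}
Fix a type $\underline c=(c_1,\dots,c_k)$ and let $n=\sum_j|c_j|$. Cut $1,\dots,n$ into consecutive blocks of sizes $|c_j|$, and give the points of the $j$th block the sign of $c_j$. Let $\pi_1,\dots,\pi_{r-1}\in\mathfrak S_n$. For a cyclic interval $X$, let $N_i(X)$ count the $a\in X$ with $\pi_i(a)$ later in $X$. Let $N_0(X)$ and $N_r(X)$ count the positive and the negative points of $X$, and put
\[
s_i(X)=N_{i-1}(X)-2N_i(X)+N_{i+1}(X)\qquad(1\le i\le r-1).
\]

\begin{theorem}\label{thm:typeA}
The map $T\mapsto(\prom_i(T))_{i=1}^{r-1}$ is a bijection from $r$-row rectangular fluctuating tableaux of type $\underline c$ to the tuples $(\pi_i)_{i=1}^{r-1}$ of fixed-point free permutations such that:
\begin{enumerate}[(a)]
\item $s_i(X)\ge0$ for all $i$ and all cyclic intervals $X$;
\item $s_i(X)=0$ if $|X|=n$, or if $X$ is the clockwise interval strictly between some $a$ and $\pi_i(a)$;
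\item if $a,a+1\in[n]$ lie in the same block, then $\pi_1(a)=a+1$ when the block is positive, and $\pi_{r-1}(a)=a+1$ when it is negative.
\end{enumerate}
For standard tableaux, condition \textup{(c)} is empty.
\end{theorem}

\begin{proof}
Form the diagram with arcs $a\xrightarrow{i}\pi_i(a)$. By \eqref{eq:Lambda} and the form of the Cartan matrix, $s_i([a,b])=\ip{\Lambda[a,b]}{i}$. By Theorem~\ref{thm:minuscule}, conditions (a) and (b) say that the $\pi_i$ are the promotion permutations of a unique rectangular tableau $w$ of oscillating type with the given signs.

Now $w$ is the oscillization of a tableau of type $\underline c$, necessarily unique, exactly when its letters strictly increase within each block. Two positive letters increase exactly when $\sh(w_aw_{a+1})$ is $2\omega_1-\alpha_1$ rather than $2\omega_1$. Since $\sh(w_aw_{a+1})=\Lambda[a,a+1]$, this means $\pi_1(a)=a+1$. Negative letters are handled in the same way with $2\omega_{r-1}-\alpha_{r-1}$.
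\end{proof}

\begin{example}
Condition (a) cannot be dropped, even if one adds the necessary conditions listed in \cite[Rem.~6.15]{GPPSS}. Take $r=4$, with $c_1=\dots=c_6=1$ and $c_7=\dots=c_{12}=-1$, and let
\[
\pi_1=\pi_3^{-1}=(1\ 2\ 3\ 4\ 5\ 6)(12\ 11\ 10\ 9\ 8\ 7),\qquad
\pi_2=(1\ 3)(4\ 6)(7\ 9)(10\ 12)(2\ 11)(5\ 8).
\]
A direct count verifies (b). The points $a,\pi_1(a),\pi_2(a),\pi_3(a)$ run clockwise for positive $a$ and counterclockwise for negative $a$. Yet $s_1([2,4])=3-4+0<0$.
\end{example}

\subsection{Three rows}
Three-row standard tableaux admit an extremal characterization. For $\pi\in\mathfrak S_n$, let $\al(\pi)$ count the pairs $(a,b)$ for which $a,b,\pi(b),\pi(a)$ are distinct and in clockwise order. Let $\cro(\pi)$ count those for which $a,b,\pi(a),\pi(b)$ are distinct and in clockwise order. Thus $\al$ counts Postnikov's alignments, and $\cro$ counts pairs of crossing chords. The proof below builds on the observation of Hopkins and Rubey \cite{HR} that $\mathrm{SL}_3$-webs may be viewed as plabic graphs.

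\begin{theorem}\label{thm:three}
Let $n=3d$, and let $\pi\in\mathfrak S_n$ have exactly $d$ antiexcedances and no cycles of length $1$ or $2$. Then
\[
3\al(\pi)+\cro(\pi)\le 6d(d-1).
\]
The permutations attaining equality are exactly the $\prom_1(T)$ for standard tableaux $T$ with three rows of length $d$.
\end{theorem}

\begin{proof}
First let $\pi=\prom_1(T)$, so that $\prom_2(T)=\pi^{-1}$ and $\pi$ has $d$ antiexcedances \cite[Thm.~6.12]{GPPSS}. In a threading, every path has colors $1,2$ in this order. A bundle is read in opposite orders at its two ends, so it cannot contain both colors. Hence $a,\pi(a),\pi^{-1}(a)$ are distinct and in clockwise order. Let $X_a$ be the interval strictly between $a$ and $\pi(a)$. The arcs of $\pi$ have total length $nd$, so $\sum_aN_0(X_a)=n(d-1)$. Also $\sum_aN_1(X_a)=\al(\pi)$. The number of $b\in X_a$ with $\pi(b)\notin X_a$ is $(N_0-N_1-N_2)(X_a)$, and these numbers sum to $\cro(\pi)$. Therefore
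\[
0=\sum_as_1(X_a)=2n(d-1)-3\al(\pi)-\cro(\pi),
\]
and $\pi$ attains equality.

Now let $\pi$ be any permutation as in the statement. By Postnikov \cite[\S\S11--17]{Postnikov}, $\pi$ is the trip permutation of a reduced plabic graph $G$. This graph has $d(n-d)-\al(\pi)+1$ faces, and its internal vertices satisfy
\begin{equation}\label{eq:plabic}
\sum_{u\text{ white}}(\deg u-2)-\sum_{u\text{ black}}(\deg u-2)=n-2d.
\end{equation}
Since $\pi$ has no fixed points, we may contract $G$ so that internal vertices have degree at least $3$ and adjacent internal vertices have opposite colors. Being reduced, $G$ has no multiple edges and no components away from the boundary. No edge joins two boundary vertices, as $\pi$ has no $2$-cycles.

Let $G$ have $V$ internal vertices and $E$ internal edges, and put $x=\sum_u(\deg u-3)=2E+n-3V$. Euler's formula gives $2d^2-\al(\pi)=E+n-V$, whence
\[
3\al(\pi)+\cro(\pi)=6d(d-1)-x-(E-\cro(\pi)).
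\]
Each edge is traversed once in each direction, and the trips can be drawn so that they meet only at midpoints of shared edges. Two trips whose chords cross must meet, and they do so on an internal edge because their endpoints are distinct. So $E\ge\cro(\pi)$, which proves the inequality.

Suppose equality holds. Then $G$ is trivalent, and no two internal edges carry the same pair of trips. By \eqref{eq:plabic}, white vertices outnumber black ones by $d$. Counting edge ends shows that all $n$ boundary edges end at white vertices. If $G$ had an internal square face, the two edges leaving it at its black corners would be internal and would carry the same pair of trips. So $G$ is a non-elliptic web. By Kuperberg \cite{Kuperberg}, these webs form a basis of the $\mathrm{SL}_3$-invariants of $(\mathbb C^3)^{\otimes n}$, so there are as many of them as tableaux $T$. The first paragraph already produced that many distinct permutations attaining equality, so there are no others.
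\end{proof}

\section{Dihedral models for arbitrary weights}\label{sec:dihedral}

We pass from small weights to arbitrary ones in the way that oscillization handles columns, replacing a point by a block of points with a fixed interior. The name below is borrowed from \cite{Kuperberg}.

\begin{definition}
A \emph{clasp} for a dominant weight $\mu$ is a nonempty highest weight word $u$ of weight $\mu$ whose type consists of small weights. Its \emph{mirror} is the clasp $\hw(u^\dagger)$. The \emph{arcs of $u$} are those with $1\le a<b\le|u|$ given by \eqref{eq:mixed}, where $\Lambda[a,b]=\sh(u_a\cdots u_b)$.
\end{definition}

Every $\mu$ has a clasp. Indeed, the sum of the small representations is a faithful self-dual representation of the simply connected group, so its tensor powers contain every irreducible. Outside types $G_2$, $F_4$, and $E_8$, the minuscule representations suffice for the same reason.

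Fix clasps $u^1,\dots,u^n$ for $\mu_1,\dots,\mu_n$, and concatenate their types, so that the points fall into $n$ blocks. A balanced diagram of this type is \emph{clasped} if, for each $a$, the arcs running forward within the $a$th block are the arcs of $u^a$, and each point at which $u^a$ has the letter $z_j$ has mark $j$.

\begin{theorem}\label{thm:dihedral}
Let $\mu_1,\dots,\mu_n$ be any dominant weights of any simple Lie algebra, with chosen clasps. There is a bijection from invariant words of type $\underline\mu$ to clasped balanced diagrams, under which promotion is rotation by one block and evacuation is reflection together with $i\mapsto i^*$. Under rotation the clasps move with their blocks, and under reflection they are replaced by their mirrors.
\end{theorem}

\begin{proof}
Let $\iota_a$ identify $\BB(\mu_a)$ with the component of $u^a$, and let $\iota=\iota_1\otimes\dots\otimes\iota_n$. The bijection is $w\mapsto D(\iota w)$. An invariant word $w'$ of the concatenated type lies in the image of $\iota$ exactly when its subword $v$ on each block $a$ has $\hw(v)=u^a$. By \eqref{eq:subword} and \eqref{eq:mixed}, this implies that $D(w')$ is clasped. Conversely, if $D(w')$ is clasped, then corresponding letters of $\hw(v)$ and $u^a$ have equal weights by \eqref{eq:Lambda}, and the marks force them to be equal. Now apply Theorem~\ref{thm:main}.

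By Proposition~\ref{prop:order}, $\PP^{|u^1|}(\iota w)$ is the image of $\PP(w)$ under the embedding given by the rotated clasps. The map $y\mapsto\iota_a(\eta(y))^\dagger$ is a crystal embedding of $\BB(\mu_a)$ whose image contains the mirror of $u^a$. So $\EE(\iota w)$ is the image of $\EE(w)$ under the embedding given by the mirrors. Theorem~\ref{thm:main} completes the proof.
\end{proof}

For fluctuating tableaux, discard the empty steps and use the clasps $1\,2\cdots c$ and $\overline r\ \overline{r-1}\cdots\overline{r-c+1}$. These are their own mirrors, and $\iota$ is oscillization. Since $\omega_1+\omega_{r-1}=\alpha_1+\dots+\alpha_{r-1}$, Theorems~\ref{thm:matrices} and~\ref{thm:dihedral} then recover all four parts of \cite[Thm.~6.7]{GPPSS}.

\begin{remark}
For weights that are not small, the diagrams depend on the clasps, although the matrices of Theorem~\ref{thm:matrices} do not. Example~\ref{ex:marks} shows that some data beyond those matrices is needed. The clasped balanced diagrams are as numerous as the dimension of the space of invariant tensors, but we have not attached a tensor to each diagram. In particular, we do not construct the rotation-invariant web bases sought in \cite[\S7]{GPPSS} for $r\ge5$.
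\end{remark}

\begin{thebibliography}{99}

\bibitem{FK} B.~Fontaine and J.~Kamnitzer, \emph{Cyclic sieving, rotation, and geometric representation theory}, Selecta Math. \textbf{20} (2014), 609--625.

\bibitem{FPR} G.~Frieden, P.~Pylyavskyy, and L.~Rybnikov, \emph{The big cactus group, invariant tensors, and rectangular tableaux}, arXiv:2610.24842.

\bibitem{GPPSS} C.~Gaetz, O.~Pechenik, S.~Pfannerer, J.~Striker, and J.~P. Swanson, \emph{Promotion permutations for tableaux}, Comb. Theory \textbf{4} (2024); arXiv:2306.12506.

\bibitem{SL4} C.~Gaetz, O.~Pechenik, S.~Pfannerer, J.~Striker, and J.~P. Swanson, \emph{Rotation-invariant web bases from hourglass plabic graphs}, arXiv:2306.12501.

\bibitem{Two} C.~Gaetz, O.~Pechenik, S.~Pfannerer, J.~Striker, and J.~P. Swanson, \emph{Web bases in degree two from hourglass plabic graphs}, arXiv:2402.13978.

\bibitem{HK} A.~Henriques and J.~Kamnitzer, \emph{Crystals and coboundary categories}, Duke Math. J. \textbf{132} (2006), 191--216.

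\bibitem{HR} S.~Hopkins and M.~Rubey, \emph{Promotion of Kreweras words}, Selecta Math. \textbf{28} (2022); arXiv:2005.14031.

\bibitem{Kashiwara} M.~Kashiwara, \emph{Bases cristallines des groupes quantiques}, Cours Sp\'ecialis\'es 9, Soci\'et\'e Math\'ematique de France, 2002.

\bibitem{Kuperberg} G.~Kuperberg, \emph{Spiders for rank $2$ Lie algebras}, Comm. Math. Phys. \textbf{180} (1996), 109--151.

\bibitem{vanLeeuwen} M.~A.~A. van Leeuwen, \emph{An analogue of jeu de taquin for Littelmann's crystal paths}, S\'em. Lothar. Combin. \textbf{41} (1998).

\bibitem{Lenart} C.~Lenart, \emph{On the combinatorics of crystal graphs, II. The crystal commutor}, Proc. Amer. Math. Soc. \textbf{136} (2008), 825--837.

\bibitem{PPSS} J.~Pappe, S.~Pfannerer, A.~Schilling, and M.~C. Simone, \emph{Promotion and growth diagrams for fans of Dyck paths and vacillating tableaux}, arXiv:2212.13588.

\bibitem{PPR} T.~K. Petersen, P.~Pylyavskyy, and B.~Rhoades, \emph{Promotion and cyclic sieving via webs}, J. Algebraic Combin. \textbf{30} (2009), 19--41.

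\bibitem{PRW} S.~Pfannerer, M.~Rubey, and B.~Westbury, \emph{Promotion on oscillating and alternating tableaux and rotation of matchings and permutations}, Algebr. Comb. \textbf{3} (2020), 107--141.

\bibitem{PS} S.~Pfannerer and J.~P. Swanson, \emph{Promotion permutations and the Robinson--Schensted correspondence}, arXiv:2510.07744.

\bibitem{Postnikov} A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem{Westbury} B.~W. Westbury, \emph{Invariant tensors and the cyclic sieving phenomenon}, Electron. J. Combin. \textbf{23} (2016); arXiv:0912.1512.

\end{thebibliography}

\end{document}
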